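# A short proof of Le Meur's universal covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that, in characteristic zero, an algebra whose quiver has no double bypass has a largest fundamental group and a universal Galois covering. We derive both statements from two short lemmas of linear algebra. The argument needs only that the quiver has no parallel arrows, so double bypasses, loops and oriented cycles are allowed.

## 1. Statement and context

### Definitions

Let $k$ be a field of characteristic zero. Let $A$ be a connected finite-dimensional $k$-algebra with radical $\mathfrak r$, such that $A/\mathfrak r$ is a product of copies of $k$. For algebraically closed $k$, this last condition says that $A$ is basic.

Fix a complete set of primitive orthogonal idempotents $e_x$, indexed by the vertices of the ordinary quiver $Q$ of $A$. We view $A$ as a category with $A(x,y)=e_yAe_x$, and compose from right to left. A *presentation* is a surjective homomorphism $kQ\to A$ with admissible kernel that sends the trivial path at $x$ to $e_x$. Its kernel is a *presentation ideal*. Fixing the idempotents loses no generality (§6).

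A *walk* is a path made of arrows and their formal inverses. A *congruence* is an equivalence relation on walks that relates only parallel walks, respects concatenation, and makes $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ trivial for every arrow $\alpha$. Congruences therefore allow cancellation.

A *minimal relation* of a presentation ideal $I$ is a nonzero linear combination of parallel paths that lies in $I$ and has no nonempty proper subsum in $I$. The *homotopy relation* $\sim_I$ is the least congruence identifying the paths of each minimal relation. The group $\pi_1(Q,I)$ consists of the classes of closed walks at a fixed vertex $x_0$.

A linear functor $F:\mathcal C\to\mathcal B$ is a *Galois covering with group $G$* if $G$ acts on $\mathcal C$, freely on objects, $F$ is $G$-invariant, and the induced functor $\mathcal C/G\to\mathcal B$ is an isomorphism. The last condition means:

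* **(G1)** $F$ is surjective on objects, and its fibres are the $G$-orbits.
* **(G2)** For all objects $c$ of $\mathcal C$ and $y$ of $\mathcal B$, the map $\bigoplus_{Fd=y}\mathcal C(c,d)\to\mathcal B(Fc,y)$ is bijective.

The covering is *connected* if any two objects of $\mathcal C$ are joined by a zigzag of nonzero morphisms. As in [1], categories are assumed locally bounded. We use only the part of this assumption saying that distinct objects are not isomorphic.

The *universal cover* of $(Q,I)$, defined in [3], gives a Galois covering $k\tilde Q/\tilde I\to kQ/I$ with group $\pi_1(Q,I)$. Its objects are the homotopy classes $[v]$ of walks starting at $x_0$, and $[v]$ lies over the endpoint $t(v)$. The morphisms $[v]\to[v']$ form the span in $kQ/I$ of the paths $p$ with $pv\sim_Iv'$. The action is $[\gamma]\cdot[v]=[v\gamma^{-1}]$.

### The theorem

**Theorem.** *Suppose that $Q$ has no parallel arrows, that is, at most one arrow $x\to y$ for each ordered pair $(x,y)$.*

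**(A)** *There is a presentation ideal $I_0$ such that, for every presentation ideal $I$, the identity on walks induces a surjection $\pi_1(Q,I_0)\to\pi_1(Q,I)$.*

**(B)** *Let $I_0$ be any ideal as in* (A), *with universal cover $F_0:k\tilde Q/\tilde I_0\to kQ/I_0$. Let $F:\mathcal C\to A$ be a connected Galois covering with group $G$. Then there exist an exact sequence*
$$1\to N\to\pi_1(Q,I_0)\to G\to1,$$
*an isomorphism $\theta:kQ/I_0\to A$ that is the identity on objects, and a Galois covering $F':k\tilde Q/\tilde I_0\to\mathcal C$ with group $N$, such that $FF'=\theta F_0$.*

### Previous results

A *bypass* is a pair $(\alpha,u)$, where $\alpha$ is an arrow and $u\ne\alpha$ is a parallel path. A *double bypass* consists of bypasses $(\alpha,u)$ and $(\beta,v)$ such that $\beta$ occurs in $u$. Le Meur [1, Theorems 1 and 2] proved (A) and (B) for quivers without double bypass. Two parallel arrows give a double bypass, so the theorem above contains both of his theorems.

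Le Meur later treated monomial algebras without oriented cycles or parallel arrows, in any characteristic [2]. Bardzell and Marcos [6] showed that the fundamental group of a constricted algebra does not depend on the presentation. Work on maximal tori in Hochschild cohomology, such as [7], concerns characters of fundamental groups and so detects only their abelianisations.

The proof in [1] is the simplest earlier proof I know. This account is from memory, as I could not search the literature.

### What is new

The proof in [1] changes a presentation one transvection at a time. It analyses the effect of each step on minimal relations, organises the steps into a graph, and proves that this graph has a unique source. It then lifts a suitably ordered chain of transvections to universal covers. We need none of these steps.

1. We compare any two presentations at once, using a factorisation $\varphi=b\,e^\nu a$ (Lemma 1).
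2. We show that the middle factor does not move the ideal (Lemma 2). This statement, including the use of an exponential, is essentially Le Meur's [1, Lemma 2.9]. We replace his long Gröbner basis induction by an identity between two commuting projections.
3. The same factorisation gives the covering in (B) by one formula. Here we use the correspondence between coverings and gradings of Green [4] and Cibils–Marcos [5], and prove what we need of it.

Weakening the hypothesis on $Q$ costs one extra paragraph in Lemma 1 and a few lines in §5. No result of [1] is assumed.

## 2. Preliminaries

**Homogeneity.** Suppose a basis of a vector space carries an equivalence relation $\sim$. Each class defines a coordinate projection. A subspace is *$\sim$-homogeneous* if it is stable under all these projections.

For a presentation ideal $I$ and a congruence $\sim$, with the paths as basis,
$$I\text{ is }\sim\text{-homogeneous}\iff {\sim_I}\subseteq{\sim}.\tag{1}$$
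Indeed, a minimal relation of a homogeneous ideal is supported in one class. The converse holds because minimal relations span $I$.

**Presentations.** We use Gabriel's standard construction [8, §II.3]. When $Q$ has no parallel arrows, it says that giving a presentation $f$ amounts to choosing $f(\alpha)\in e_y\mathfrak re_x\setminus\mathfrak r^2$ for each arrow $\alpha:x\to y$. Moreover, $f$ maps the ideal generated by the arrows onto $\mathfrak r$.

Fix $\ell\ge2$ with $\mathfrak r^\ell=0$. Let $\Lambda$ be the quotient of $kQ$ by all paths of length at least $\ell$, and let $R$ be its radical. Every presentation factors through $\Lambda$. We identify presentation ideals with their images in $\Lambda$, which does not affect homogeneity. Each $\sim_I$ is generated by pairs of paths of length less than $\ell$, so there are only finitely many homotopy relations.

**Automorphisms.** Let $\mathcal G$ be the group of automorphisms of $\Lambda$ fixing the trivial paths. Its elements correspond to the choices
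$$\varphi(\alpha)\in k^\times\alpha+e_yR^2e_x\qquad(\alpha:x\to y).$$
Every such choice is invertible, because its matrix is triangular with nonzero diagonal when the paths are ordered by length. Call $\varphi$ *unipotent* if $\varphi(\alpha)\in\alpha+R^2$ for all $\alpha$.

The group $\mathcal G$ permutes the presentation ideals, and it does so transitively. Indeed, given presentations $f$ and $g$, choose $\varphi(\alpha)\in e_yRe_x$ with $g(\varphi(\alpha))=f(\alpha)$. Then $\varphi(\alpha)\notin R^2$, so $\varphi\in\mathcal G$, and $\varphi(\ker f)=\ker g$.

Let $\mathcal G_I\subseteq\mathcal G$ be the subgroup preserving the span of each $\sim_I$-class of paths. Equivalently, its elements send each arrow $\alpha$ to a combination of paths $\sim_I$-equivalent to $\alpha$. They commute with the class projections, so they send $\sim_I$-homogeneous subspaces to $\sim_I$-homogeneous subspaces.

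## 3. Two lemmas

Fix presentation ideals $I$ and $J$. Call a derivation $\nu$ of $\Lambda$ *transverse* if it kills the trivial paths and sends each arrow $\alpha$ to a combination of parallel paths $u$ of length at least two, with $u\not\sim_I\alpha$ and $u\not\sim_J\alpha$.

Any such choice of values on arrows defines a derivation by the Leibniz rule. This derivation increases length, so it is nilpotent and $e^\nu=\sum_j\nu^j/j!$ belongs to $\mathcal G$.

**Lemma 1 (factorisation).** *Every $\varphi\in\mathcal G$ can be written as $b\,e^\nu a$, with $a\in\mathcal G_I$, $b\in\mathcal G_J$ and $\nu$ transverse.*

*Proof.* Rescalings of the arrows belong to $\mathcal G_I$ and can be absorbed into $a$. We may therefore assume that $\varphi$ is unipotent.

Any combination of paths parallel to $\alpha$ *splits* as $\xi_\alpha+\eta_\alpha+\zeta_\alpha$. Here $\xi_\alpha$ collects the paths $\sim_I$-equivalent to $\alpha$, $\eta_\alpha$ collects the remaining paths $\sim_J$-equivalent to $\alpha$, and $\zeta_\alpha$ is the rest.

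*The case without double bypass.* Split $\varphi(\alpha)-\alpha$ in this way, and put
$$a(\alpha)=\alpha+\xi_\alpha,\qquad b(\alpha)=\alpha+\eta_\alpha,\qquad\nu(\alpha)=\zeta_\alpha.$$
The arrows occurring in $\xi_\alpha,\eta_\alpha,\zeta_\alpha$ have no bypass, so they are fixed by $a$ and $b$ and killed by $\nu$. Hence $be^\nu a(\alpha)=\alpha+\xi_\alpha+\eta_\alpha+\zeta_\alpha=\varphi(\alpha)$.

*The general case (not needed for Le Meur's theorems).* By induction on $m\ge2$, we find unipotent $a\in\mathcal G_I$, $b\in\mathcal G_J$ and a transverse $\nu$ such that $\varphi(\alpha)-be^\nu a(\alpha)\in R^m$ for all $\alpha$. The case $m=\ell$ proves the lemma. For $m=2$, take $a=b=1$ and $\nu=0$. Given a solution for $m$, split the length-$m$ part of $\varphi(\alpha)-be^\nu a(\alpha)$, and put
$$a'(\alpha)=a(\alpha)+\xi_\alpha,\qquad b'(\alpha)=b(\alpha)+\eta_\alpha,\qquad\nu'(\alpha)=\nu(\alpha)+\zeta_\alpha.$$
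Work modulo $R^{m+1}$. The new maps agree with the old ones on $R^2$, so for $u\in\alpha+R^2$ we have
$$a'(u)\equiv a(u)+\xi_\alpha,\qquad b'(u)\equiv b(u)+\eta_\alpha,\qquad e^{\nu'}(u)\equiv e^\nu(u)+\zeta_\alpha.$$
Unipotent automorphisms preserve $\alpha+R^2$ and act trivially on $R^m/R^{m+1}$. Therefore
$$b'e^{\nu'}a'(\alpha)\equiv be^\nu a(\alpha)+\xi_\alpha+\eta_\alpha+\zeta_\alpha\equiv\varphi(\alpha).\qquad\square$$

**Lemma 2 (rigidity).** *Let $E$ be a $k$-vector space whose basis $p_1,\dots,p_n$ carries two equivalence relations $\sim$ and $\sim'$. Put $E_i=\langle p_1,\dots,p_i\rangle$ and $E_0=0$. Let $\nu:E\to E$ be linear, and suppose each $\nu p_i$ is a combination of vectors $p_j$ with $j<i$, $p_j\not\sim p_i$ and $p_j\not\sim'p_i$.*

*If a subspace $V$ is $\sim$-homogeneous and $V'=e^\nu V$ is $\sim'$-homogeneous, then $V=V'$.*

*Proof.* We show by induction on $i$ that $V\cap E_i$ is $\nu$-stable. The case $i=0$ is trivial, and the case $i=n$ gives the lemma.

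Suppose $L=V\cap E_{i-1}$ is $\nu$-stable. Then $V'\cap E_{i-1}=e^\nu L=L$. We may assume $V\cap E_i\neq L$, so that $V\cap E_i=L+kr$ for some $r\in p_i+E_{i-1}$. Put $s=e^\nu r$ and $z=\nu r$. It suffices to show that $z\in L$.

Let $P$ and $P'$ be the coordinate projections for the $\sim$-class and the $\sim'$-class of $p_i$. They commute, and they preserve $L$ and every $E_j$. The hypothesis on $\nu$ gives $P\nu P=P'\nu P'=0$. Homogeneity gives
$$(1-P)r\in V\cap E_{i-1}=L,\qquad(1-P')s\in V'\cap E_{i-1}=L.$$
It follows that
$$P\nu r,\qquad P'\nu s,\qquad(1-P)(1-P')(s-r)\qquad\text{all lie in }L.\tag{2}$$

Suppose $z\in L+E_j$ with $j\ge1$. The space $M=L+E_{j-1}$ contains $\nu z$ and is stable under $\nu$, $P$ and $P'$. Both
$$\nu s=z+\nu z+\cdots\qquad\text{and}\qquad s-r=z+\tfrac12\nu z+\cdots$$
are therefore congruent to $z$ modulo $M$. By (2),
$$z=Pz+(1-P)P'z+(1-P)(1-P')z\in M.$$
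Descending from $j=n$, we obtain $z\in L$. $\square$

## 4. Proof of (A)

**Proposition 3.** *Let $I_0$ be a presentation ideal whose homotopy relation is minimal under inclusion. Then for every presentation ideal $I$, we have ${\sim_{I_0}}\subseteq{\sim_I}$, and $I=\psi(I_0)$ for some $\psi\in\mathcal G_I$.*

*Proof.* By transitivity and Lemma 1, we can write $I=be^\nu a(I_0)$, with $a\in\mathcal G_{I_0}$, $b\in\mathcal G_I$, and $\nu$ transverse for the pair $I_0,I$.

Order the paths forming the basis of $\Lambda$ from longest to shortest. A path occurring in $\nu(p)$ has the form $p''up'$, where $p=p''\alpha p'$ and $u$ occurs in $\nu(\alpha)$. It is longer than $p$. By cancellation, it is equivalent to $p$ under neither $\sim_{I_0}$ nor $\sim_I$. Thus $\nu$ satisfies the hypothesis of Lemma 2.

Now $a(I_0)$ is $\sim_{I_0}$-homogeneous, and $e^\nu a(I_0)=b^{-1}(I)$ is $\sim_I$-homogeneous. Lemma 2 gives
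$$a(I_0)=b^{-1}(I).$$
Call this presentation ideal $K$. It is homogeneous for both relations, so (1) gives ${\sim_K}\subseteq{\sim_{I_0}}\cap{\sim_I}$. By minimality, ${\sim_{I_0}}={\sim_K}\subseteq{\sim_I}$. Consequently $\mathcal G_{I_0}\subseteq\mathcal G_I$, and we can take $\psi=ba$. $\square$

Such an $I_0$ exists because there are only finitely many homotopy relations. The inclusion ${\sim_{I_0}}\subseteq{\sim_I}$ proves (A). $\square$

Conversely, let $I_0$ be any ideal as in (A). Then ${\sim_{I_0}}\subseteq{\sim_I}$ for all $I$: extend two parallel walks to closed walks at $x_0$, apply (A), and cancel. So Proposition 3 applies to $I_0$.

## 5. Proof of (B)

**Step 1: the covering grades $A$.** Choose an object $\hat x$ of $\mathcal C$ over each vertex $x$, and write $(x,g)$ for $g^{-1}\hat x$. Put $A(x,y)_g=F\big(\mathcal C((x,1),(y,g))\big)$. By (G2) and $G$-invariance, $A(x,y)=\bigoplus_gA(x,y)_g$, and $F$ induces bijections
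$$\mathcal C((x,g),(y,h))\xrightarrow{\ \sim\ }A(x,y)_{hg^{-1}}.\tag{3}$$
Composition in $\mathcal C$ shows that this is a $G$-grading of $A$, in which each $e_x$ has degree $1$.

For $g\ne1$ we have $A(x,y)_g\subseteq\mathfrak r$. This is clear if $x\neq y$. An element of $A(x,x)_g$ outside $\mathfrak r$ would be invertible in the local algebra $A(x,x)$, with inverse of degree $g^{-1}$. By (3), the distinct objects $(x,1)$ and $(x,g)$ would then be isomorphic, which is excluded. Hence $\mathfrak r$ contains the homogeneous components of all its elements.

**Step 2: a homogeneous presentation with kernel $I_0$.** By Step 1, we can choose a presentation $f$ sending each arrow $\alpha$ to a homogeneous element, say of degree $w(\alpha)$. Extend $w$ multiplicatively to walks, with $w(\alpha^{-1})=w(\alpha)^{-1}$.

The ideal $I=\ker f$ is homogeneous for the congruence "parallel, with the same value of $w$". By (1), $w$ is constant on $\sim_I$-classes, and hence on $\sim_{I_0}$-classes.

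Take $\psi\in\mathcal G_I$ from Proposition 3. Then $f\psi$ has kernel $I_0$, so it induces an isomorphism $\theta:kQ/I_0\to A$ that is the identity on objects. For each path $p$, the element $\psi(p)$ is a combination of paths $\sim_I$-equivalent to $p$. Therefore $\theta(p)$ is homogeneous of degree $w(p)$.

**Step 3: the functor.** Put $\tilde{\mathcal C}=k\tilde Q/\tilde I_0$, and define
$$F'[v]=(t(v),w(v)).$$
For a morphism $m:[v]\to[v']$, the element $\theta F_0(m)$ has degree $w(v')w(v)^{-1}$. By (3), it is the image under $F$ of a unique morphism $F'(m):F'[v]\to F'[v']$. Uniqueness makes $F'$ a linear functor, and $FF'=\theta F_0$.

Let $\lambda:\pi_1(Q,I_0)\to G$ be the homomorphism $[\gamma]\mapsto w(\gamma)$, and let $N=\ker\lambda$. This group acts freely on the objects of $\tilde{\mathcal C}$. We have $F'[v]=F'[v']$ exactly when $t(v)=t(v')$ and $[v'^{-1}v]\in N$. So the nonempty fibres of $F'$ are the $N$-orbits. The functor $F'$ is also $N$-invariant on morphisms, by the uniqueness in its definition.

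**Step 4: $F'$ is Galois.** Suppose $\mathcal C((x,g),(y,h))\ne0$. The homogeneous elements $\theta(p)$ span $A$, so by (3) some path $p:x\to y$ has $w(p)=hg^{-1}$. If $(x,g)=F'[v]$, then $(y,h)=F'[pv]$. If $(y,h)=F'[v]$, then $(x,g)=F'[p^{-1}v]$.

Since $\mathcal C$ is connected, $F'$ is surjective on objects, which proves (G1). Surjectivity onto the objects $(x_0,g)$ shows that $\lambda$ is onto, which gives the exact sequence.

Finally, fix an object $c$ of $\tilde{\mathcal C}$ over $x$ and a vertex $y$, and consider
$$\bigoplus_{F_0d=y}\tilde{\mathcal C}(c,d)\xrightarrow{\ F'\ }\bigoplus_{Fd'=y}\mathcal C(F'c,d')\xrightarrow{\ F\ }A(x,y).$$
The second map and the composite $\theta F_0$ are bijective, by (G2) for $F$ and $F_0$. So the first map is bijective. It is the direct sum, over $d'$, of the maps in (G2) for $F'$, so each of those is bijective. Thus $F'$ is a Galois covering with group $N$. $\square$

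## 6. Remark on the choice of idempotents

Any two complete sets of primitive orthogonal idempotents of $A$ are conjugate up to order. Composing a map $kQ\to A$ with an inner automorphism does not change its kernel. So if $I$ is admissible and $kQ/I\cong A$ by an arbitrary algebra isomorphism, then $I$ becomes a presentation ideal after relabelling by an automorphism of $Q$. In particular, $\pi_1(Q,I)$ is still a quotient of $\pi_1(Q,I_0)$. The phrase "identity on walks" presupposes, here as in [1], that the vertices are labelled consistently.
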